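# Approximating hypertree width by contracting stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Golovach and Thilikos proved that generalized and fractional hypertree width can be approximated within a constant factor in polynomial time when the incidence graph excludes a fixed minor. They reduce the problem to graph treewidth using the Graph Minor Structure Theorem. We give an elementary one-page reduction instead. A greedy rule contracts each vertex into one of the hyperedges containing it, and the treewidth of the resulting graph approximates both widths. We also give a short proof of their companion theorem on apex-minor-free incidence graphs.

## 1. Introduction

A hypergraph $\mathcal H=(V,E)$ is finite and nonempty, its hyperedges are nonempty, and every vertex lies in a hyperedge. Its *incidence graph* $I(\mathcal H)$ is the bipartite graph on $V\cup E$ that joins $v$ to $e$ when $v\in e$.

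A *tree decomposition* of a graph or hypergraph assigns a set of vertices, called a *bag*, to each node of a tree. Every edge must lie in some bag, and the nodes whose bags contain any given vertex must form a nonempty subtree. The treewidth $\operatorname{tw}$ is the least possible size of a largest bag, minus one.

For $S\subseteq V$, let $\rho(S)$ be the least number of hyperedges covering $S$. Let $\rho^*(S)$ be the least total weight of a *fractional cover* of $S$, that is, a function $\gamma:E\to\mathbb R_{\ge0}$ with $\sum_{e\ni v}\gamma(e)\ge1$ for all $v\in S$. The *generalized hypertree width* $\operatorname{ghw}(\mathcal H)$ is the minimum, over tree decompositions, of the largest value of $\rho$ on a bag. The *fractional hypertree width* $\operatorname{fhw}(\mathcal H)$ is defined in the same way from $\rho^*$. Thus $1\le\operatorname{fhw}\le\operatorname{ghw}$.

The main theorem of Fomin, Golovach and Thilikos is the following.

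**Theorem 1** ([FGT, Theorem 6 and the adjoining remarks]). *For every graph $H$ there are a constant $c_H$ and a polynomial-time algorithm with the following property. Given a hypergraph $\mathcal H$ with $H$-minor-free incidence graph, it finds a tree decomposition of $\mathcal H$ and a cover of each bag by at most $c_H\operatorname{fhw}(\mathcal H)$ hyperedges. In particular, it approximates both $\operatorname{ghw}$ and $\operatorname{fhw}$ within a factor $c_H$, and $\operatorname{ghw}(\mathcal H)\le c_H\operatorname{fhw}(\mathcal H)$.*

### Previous work

The proof in [FGT] computes a Robertson–Seymour clique-sum decomposition of $I(\mathcal H)$ and builds an auxiliary graph from each summand. The upper bound on the width comes from a strategy in the marshals-and-robber game. The lower bound passes through the robber-and-army game, fractional brambles in labelled graphs, and a sequence of contractions that deals with clique-sums, vortices and the surface.

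I know of no other proof of Theorem 1. Three later results are close to it, and apply whenever $I(\mathcal H)$ has degeneracy at most $\mu$.

- Korchemna, Lokshtanov, Saurabh, Surianarayanan and Xue [KLSSX] approximate $\operatorname{fhw}$ in polynomial time by LP rounding. Their ratio is $O(\mu\log\operatorname{fhw})$, which is not constant.
- Lanzinger [La] uses their rounding to bound $\operatorname{fhw}$ by adaptive width, and hence by submodular width. This also loses $\mu$ times a logarithmic factor.
- The rounding argument of Bansal and Umboh [BU], applied to each bag, gives $\operatorname{ghw}=O(\mu\operatorname{fhw})$. It does not find a decomposition.

### What is new

We prove the following reduction from first principles.

**Theorem 2.** *Suppose that every minor of $I(\mathcal H)$ has average degree at most $d$, and put $c=1+d+d^2/2$. Given $\mathcal H$ and $d$, one can compute in polynomial time a minor $Q$ of $I(\mathcal H)$ such that*
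$$\operatorname{ghw}(\mathcal H)\ \le\ \operatorname{tw}(Q)+1\ \le\ c\cdot\operatorname{fhw}(\mathcal H).$$
*Moreover, a tree decomposition of $Q$ with bags of size at most $k$ yields, in polynomial time, a tree decomposition of $\mathcal H$ and a cover of each bag by at most $k$ hyperedges.*

Theorem 1 follows by combining this with two results about ordinary graphs. Both predate [FGT], and neither uses the structure theorem. Write $h=|V(H)|$.

- **(A)** Every $H$-minor-free graph has average degree at most $d_H=O(h\sqrt{\log h})$ [Ko, Th].
- **(B)** For fixed $H$, there is a polynomial-time algorithm that, given an $H$-minor-free graph $G$, finds a tree decomposition with bags of size at most $\alpha_H(\operatorname{tw}(G)+1)$, where $\alpha_H=O(h^2)$ [FHL].

**Proof of Theorem 1.** By (A), Theorem 2 applies with $d=d_H$. The graph $Q$ is a minor of $I(\mathcal H)$, so it is $H$-minor-free. Run (B) on $Q$ and convert the result into a decomposition of $\mathcal H$. Each bag is covered by at most $\alpha_H(\operatorname{tw}(Q)+1)\le\alpha_Hc\operatorname{fhw}(\mathcal H)$ hyperedges. ∎

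The algorithm in [FGT] also ends by approximating the treewidth of graphs. Theorem 2 replaces everything before that step. It needs no clique-sums, surfaces, grids, games or brambles, and it gives the explicit ratio $c_H=O(h^4\log h)$.

Section 2 proves Theorem 2 and so completes the proof of the main theorem. The rest of the paper is not needed for it. Section 3 reproves the companion result of [FGT] on apex-minor-free graphs, and the appendix recovers the estimate for their particular auxiliary graphs.

### Sources of the ideas

The elimination order in Lemma 3 is a one-sided version of the orders that define arrangeability [CS] and the 2-colouring number [KY]. Such orders have been used to construct dominating sets [Dv] and sparse neighbourhood covers [GKS]. Decompositions whose bags are covered by few balls are compared with treewidth in coarse graph theory [NSS]. The first inequality of Theorem 2 is a variant of the bound $\operatorname{ghw}\le\operatorname{tw}(I)+1$, which goes back to [CR]. The new point is that one such order gives a *minor* of the incidence graph whose treewidth captures hypertree width up to a constant factor.

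## 2. Proof of Theorem 2

We use one standard fact about tree decompositions of graphs: the nodes whose bags meet a connected vertex set form a subtree. It follows that if we contract disjoint connected sets, and replace each vertex by its image in every bag, we get a tree decomposition of the contracted graph.

We will give each vertex $v$ an *owner* $o(v)$, which is a hyperedge containing $v$. For $S\subseteq V$, write $o(S)=\{o(v):v\in S\}$.

**Lemma 3.** *Under the hypothesis of Theorem 2, owners can be chosen in polynomial time so that $|\{e\}\cup o(e)|\le c$ for every hyperedge $e$.*

**Proof.** We use induction on $m=|E|$. Call a vertex *heavy* if it lies in more than $d$ hyperedges, and *light* otherwise. For a hyperedge $e$, let

- $a(e)$ be the number of heavy vertices in $e$;
- $b(e)$ be the number of other hyperedges that share a light vertex with $e$.

Put $A=\sum_e a(e)$ and $B=\sum_e b(e)$.

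The subgraph of $I(\mathcal H)$ induced by the hyperedges and the heavy vertices has $A$ edges and at most $m+A/d$ vertices. Hence $2A\le d(m+A/d)$, so $A\le dm$.

To bound $B$, contract each vertex into a uniformly random hyperedge containing it. This gives a minor of $I(\mathcal H)$ with vertex set $E$, so its degree sum is at most $dm$. Two hyperedges that share a light vertex become adjacent whenever that vertex is contracted into one of them, which has probability at least $2/d$. Taking expectations gives $2B/d\le dm$, so $B\le d^2m/2$.

Some hyperedge $e$ therefore satisfies
$$a(e)+b(e)\le d+d^2/2=c-1.$$
Make $e$ the owner of the vertices that lie in no other hyperedge, and delete these vertices and $e$. The other hyperedges are unchanged, and the new incidence graph is a subgraph of the old one. If anything remains, induction assigns the remaining owners so that the bound holds for every hyperedge other than $e$.

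The bound also holds for $e$. Indeed, each member of $o(e)\setminus\{e\}$ either owns one of the $a(e)$ heavy vertices of $e$, or is one of the $b(e)$ hyperedges sharing a light vertex with $e$.

The resulting algorithm is deterministic: it repeatedly deletes a hyperedge that minimizes $a(e)+b(e)$ in the current hypergraph. ∎

**Lemma 4.** *In any hypergraph, suppose that the vertex sets $P_1,\dots,P_\ell$ all meet $S$, and that each hyperedge meets at most $q$ of them. Then $\ell\le q\,\rho^*(S)$.*

**Proof.** Choose $v_i\in P_i\cap S$ for each $i$. Every fractional cover $\gamma$ of $S$ satisfies
$$\ell\le\sum_{i=1}^{\ell}\ \sum_{e\ni v_i}\gamma(e)\le q\sum_e\gamma(e).\qquad∎$$

**Proof of Theorem 2.** Choose owners by Lemma 3. Obtain $Q$ from $I(\mathcal H)$ by contracting every vertex into its owner. Thus $Q$ has vertex set $E$, and $e$ is adjacent to $o(v)$ whenever $v\in e$ and $e\ne o(v)$.

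*From $Q$ to $\mathcal H$.* Take a tree decomposition of $Q$ with bags of size at most $k$. Replace each bag by the union of its hyperedges. Each new bag is covered by at most $k$ hyperedges, and every hyperedge lies in some new bag.

The hyperedges containing a vertex $v$ form a connected set in $Q$, since each is equal or adjacent to $o(v)$. So the nodes whose new bags contain $v$ form a subtree. This proves the last assertion of the theorem and the inequality $\operatorname{ghw}(\mathcal H)\le\operatorname{tw}(Q)+1$.

*From $\mathcal H$ to $Q$.* Take a tree decomposition of $\mathcal H$ in which every bag $S$ has $\rho^*(S)\le\operatorname{fhw}(\mathcal H)$. For each hyperedge $e$, attach a new leaf with bag $\{e\}\cup e$ to a node whose bag includes all vertices of $e$. The result is a tree decomposition of $I(\mathcal H)$, which we call the *extended decomposition*.

Contraction turns it into a tree decomposition of $Q$. A new leaf bag becomes $\{e\}\cup o(e)$, which has size at most $c\le c\operatorname{fhw}(\mathcal H)$. An old bag $S$ becomes $o(S)$. The sets $o^{-1}(f)$ with $f\in o(S)$ all meet $S$, and a hyperedge $e$ meets at most $|o(e)|\le c$ of them. By Lemma 4,
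$$|o(S)|\le c\,\rho^*(S)\le c\operatorname{fhw}(\mathcal H).$$
Hence $\operatorname{tw}(Q)+1\le c\operatorname{fhw}(\mathcal H)$. ∎

This completes the proofs of Theorems 1 and 2.

### Further consequences

1. The proof uses the density bound only for graphs obtained by contracting disjoint stars in a subgraph of $I(\mathcal H)$. So Theorem 2 holds for incidence graphs from any class of bounded expansion.

2. The *submodular width* $\operatorname{subw}(\mathcal H)$ [Ma] is the supremum, over monotone submodular functions $\beta$ with $\beta(\emptyset)=0$ and $\beta(e)\le1$ for all hyperedges $e$, of the minimum over tree decompositions of the largest value of $\beta$ on a bag. It is at least $1$. The function $\beta(S)=|o(S)|/c$ is admissible. Starting the last part of the proof from a decomposition that is optimal for this $\beta$ gives
$$\operatorname{ghw}(\mathcal H)\le\operatorname{tw}(Q)+1\le c\operatorname{subw}(\mathcal H).$$

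3. Marx, Pilipczuk and Węgrzycki [MPW] recently showed, using the structure theorem, that $\alpha_H$ in (B) can be made independent of $H$. Running their algorithm on $Q$ improves the ratio in Theorem 1 to $O(h^2\log h)$.

## 3. Apex-minor-free incidence graphs

A graph $H$ is an *apex graph* if $H-z$ is planar for some vertex $z$. When such a graph is excluded, the incidence graph itself can take the place of $Q$.

**Theorem 5** ([FGT, Theorem 3]). *For every apex graph $H$ there is a constant $c'_H$ such that every hypergraph with $H$-minor-free incidence graph satisfies*
$$\operatorname{fhw}(\mathcal H)-1\le\operatorname{ghw}(\mathcal H)-1\le\operatorname{tw}(I(\mathcal H))\le c'_H\operatorname{fhw}(\mathcal H).$$

Like [FGT], we use the crosses of a grid and the linear grid theorem:

- **(C)** For every graph $H$ there is $g_H$ such that every $H$-minor-free graph of treewidth at least $g_Hn$ has an $n\times n$ grid minor [DH]. A proof that avoids the structure theorem is given in [KK].

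We do not need games, labelled graphs, or the theorem on contraction to augmented grids. The claim below is a form of an observation in [Ep, DFHT], and we prove it directly.

We also use the Helly property of subtrees in its usual form. If connected vertex sets pairwise *touch* (intersect or are joined by an edge), then every tree decomposition has a bag that meets them all.

Call a vertex set of a graph *$k$-dominated* if it has a fractional cover of weight at most $k$ by closed neighbourhoods $N[x]$.

**Proposition 6.** *Let $H$ be an apex graph and let $k\ge1$. If an $H$-minor-free graph $G$ has a tree decomposition whose bags are $k$-dominated, then $\operatorname{tw}(G)\le c'_Hk$, where $c'_H$ depends only on $H$.*

**Proof.** Choose $r$ so that the planar graph $H-z$ is a minor of the $r\times r$ grid. Suppose that $G$ has an $n\times n$ grid minor with $n>2r$, and let $Z_{ij}$ be its branch sets. For $i,j\in J=\{r+1,\dots,n-r\}$, define the trimmed rows and columns
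$$R_i=\bigcup_{j'\in J}Z_{ij'},\qquad C_j=\bigcup_{i'\in J}Z_{i'j}.$$

*Claim. Each $N[x]$ meets fewer than $2r^2$ of the sets $C_j$, and likewise of the sets $R_i$.*

By symmetry it is enough to treat columns. Suppose that $N[x]$ meets $2r^2$ of the sets $C_j$. The vertex $x$ lies in at most one column of the grid model, so $r^2$ of these sets lie in a strip of consecutive columns that avoids $x$. Keep these $r^2$ columns, contract the horizontal paths between them to edges, and contract each of the chosen sets $C_j$ to a vertex. This gives a $(2r+1)\times r^2$ grid whose middle row $u_1,\dots,u_{r^2}$ consists of neighbours of $x$.

Cut the middle row into $r$ consecutive paths of $r$ vertices, called blocks. For $1\le\ell<r$ and $1\le s\le r$, join $u_{\ell r+1-s}$ to $u_{\ell r+s}$ by an arch that takes $s$ vertical steps, runs horizontally, and takes $s$ vertical steps back. Place the arch above the middle row if $\ell$ is odd, and below it if $\ell$ is even.

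Arches with the same $\ell$ are nested. Arches on the same side with different $\ell$ use different columns. So the arches are internally disjoint, and together with the blocks they form a subdivision of the $r\times r$ grid. The rows of this grid are the blocks, read in alternating directions. All its branch vertices are adjacent to $x$, so $H$ is a minor of $G$. This contradiction proves the claim.

The crosses $R_i\cup C_j$ are connected and pairwise intersect, so some bag meets them all. That bag meets every $R_i$ or every $C_j$, since otherwise it would miss a cross. Lemma 4, applied to the hypergraph of closed neighbourhoods, gives
$$n-2r\le2r^2k.$$
By (C), $\operatorname{tw}(G)\le g_H(2r^2k+2r+1)\le5g_Hr^2k$. ∎

**Proof of Theorem 5.** By (A) and Theorem 2, $\operatorname{ghw}(\mathcal H)-1\le\operatorname{tw}(Q)\le\operatorname{tw}(I(\mathcal H))$. Every bag of the extended decomposition is $\operatorname{fhw}(\mathcal H)$-dominated in $I(\mathcal H)$, so Proposition 6 gives the last inequality. ∎

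Theorem 5 includes incidence graphs of bounded genus, although we do not track the dependence on the genus.

For planar graphs the argument improves the constant in [FGT]. Take $J=\{2,\dots,n-1\}$. If $N[x]$ met six sets $C_j$, then three of them would lie in a strip avoiding $x$. These three would form a $K_{3,3}$ minor with $x$ and the top and bottom rows of the strip. The same holds for rows, so $n-2\le5k$. A planar graph of treewidth at least $6n-4$ has an $n\times n$ grid minor [RST]. Hence a planar incidence graph satisfies
$$\operatorname{tw}(I(\mathcal H))\le30\operatorname{fhw}(\mathcal H)+13,$$
compared with $300\operatorname{fhw}(\mathcal H)+O(1)$ in [FGT, Theorem 1].

## Appendix. The auxiliary graphs of the original proof

Theorem 5 of [FGT] states that the largest treewidth of their auxiliary graphs approximates both widths. Our proof uses $Q$ instead, but for completeness we derive that estimate too.

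Let $G=I(\mathcal H)$ be $H$-minor-free, and suppose it is given as a clique-sum of nearly embedded graphs $G_i$, as in the structure theorem. Let $A_i$ be the apex set of $G_i$. We need only the following properties.

- The sets $V(G_i)$ are the bags of a tree decomposition of $G$. Two vertices of $G_i$ are adjacent in $G_i$ whenever $G$ has a path between them with no inner vertex in $G_i$.
- $|A_i|\le p$, where $p$ depends only on $H$.
- $G_i-A_i$ excludes an apex graph that depends only on $H$. This follows from Grohe's theorem that the minors of graphs almost embeddable in a fixed surface, without apices, have linear local treewidth [Gr]. In particular, a large grid with a universal vertex is not such a minor.

Put $X_i=A_i\cup N_G[A_i\cap E]$ and $U_i=V(G_i)\setminus X_i$. The auxiliary graph $F_i$ has vertex set $U_i$. Two vertices are adjacent in $F_i$ when $G-X_i$ has a path between them with no inner vertex in $U_i$. Thus $F_i\subseteq G_i-A_i$. Let $w=\max_i\operatorname{tw}(F_i)$, where the empty graph has treewidth $0$.

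**Proposition 7.** *We have $w=O_H(\operatorname{fhw}(\mathcal H))$ and $\operatorname{ghw}(\mathcal H)=O_H(w+1)$.*

**Proof.** Fix $i$. For $x\in U_i$ let $\psi(x)=\{x\}$. For any other vertex $x$ of $G-X_i$, let $\psi(x)$ be the set of neighbours in $U_i$ of the component of $G-X_i-U_i$ containing $x$. This set is a clique of $F_i$. Extend $\psi$ to sets by taking unions.

Replace each bag $S$ of the extended decomposition by $\psi(S\setminus X_i)$. This gives a tree decomposition of $F_i$. Indeed, for each $u\in U_i$ the set $\{x:u\in\psi(x)\}$ is connected in $G$, and each edge of $F_i$ is an edge of $G$ or lies in some $\psi(x)$.

A hyperedge $e\in X_i$ has $N_G[e]\subseteq X_i$. For any other hyperedge $e$, the set $\psi(N_G[e]\setminus X_i)$ lies in $N_{F_i}[e]$ if $e\in U_i$, and in the clique $\psi(e)$ otherwise. So the fractional covers of the old bags by sets $N_G[e]$ show that the new bags are $\operatorname{fhw}(\mathcal H)$-dominated in $F_i$. Proposition 6 gives the first bound.

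For the second bound, a *hyperbramble* is a family of connected subsets of $V$ such that any two of them meet a common hyperedge. Its *order* is the least number of hyperedges whose union meets all its members. Adler, Gottlob and Grohe [AGG] proved that $\operatorname{ghw}$ is at most a universal constant times the largest order of a hyperbramble.

For the members $Y$ of a hyperbramble, the sets $N_G[Y]$ are connected and pairwise intersect. Hence some $V(G_i)$ meets them all. Any such set that avoids $A_i$ also avoids $X_i$. The intersections of these sets with $U_i$ are therefore nonempty, connected in $F_i$, and pairwise touching in $F_i$. Some bag $W$ of an optimal decomposition of $F_i$ meets all these intersections.

Thus $A_i\cup W$ meets every $N_G[Y]$. Replace each element of $V$ in $A_i\cup W$ by a hyperedge containing it. The resulting hyperedges meet every $Y$, so the order is at most $p+w+1$. ∎
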